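# Automatic Boolean algebras over trees and ω-words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khoussainov, Nies, Rubin and Stephan classified the Boolean algebras presented by automata on finite words, and showed that their isomorphism problem is decidable. For automata on infinite trees, Finkel and Todorčević showed that isomorphism can be independent of ZFC. We settle the two cases in between:

- the tree-automatic Boolean algebras are exactly the countable algebras of finite type, in the sense of Pierce;
- the ω-automatic Boolean algebras are exactly the finite products of the two-element algebra, the finite–cofinite algebra, $\mathcal P(\omega)/\mathrm{fin}$, and a family of algebras due to Hanf.

In both cases a complete invariant can be computed from any presentation, so isomorphism is decidable. The proofs adapt to Boolean algebras the *simplicity* of intervals, which Colcombet, Lhote and Ohlmann introduced for definable linear orders.

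## 1 Introduction

An *automatic presentation* names the elements of a structure by words or trees, in such a way that finite automata recognise its relations. Two basic problems about a class of structures are to determine which members have a presentation, and to decide when two presentations give isomorphic structures (see the problem list [8]). We solve both problems for Boolean algebras, over finite trees and over infinite words. The algebras in the statements are defined in Section 2.

**Theorem 1.1.** *For a Boolean algebra $B$, the following are equivalent:*

1. *$B$ is tree-automatic;*
2. *$B$ is countable and of finite type;*
3. *$B$ is isomorphic to the algebra of clopen subsets of a closed ω-regular language.*

*Isomorphism of tree-automatic Boolean algebras is decidable.*

**Theorem 1.2.** *A Boolean algebra is ω-automatic if and only if it is isomorphic to a finite product of copies of $\mathbf 2$, $\mathrm{FC}$, and the algebras $H_k$ for $k\ge0$. Isomorphism of ω-automatic Boolean algebras is decidable.*

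Presentations are not required to be injective. For ω-words this makes a difference, which we determine exactly.

**Corollary 1.3.** *An ω-automatic Boolean algebra has an injective ω-automatic presentation if and only if it is atomic.*

**Context: finite words and infinite trees.** The infinite word-automatic Boolean algebras are the finite powers of the finite–cofinite algebra $\mathrm{FC}$ [9]. At the other extreme, there are two ω-tree-automatic Boolean algebras whose isomorphism is independent of ZFC [3]. The same happens for automata on words of length $\omega^n$, for every $n\ge2$ [4].

| Codes | Boolean algebras | Isomorphism |
|---|---|---|
| finite words | finite, or $\mathrm{FC}^m$ [9] | decidable [9] |
| finite trees | finite type (Theorem 1.1) | decidable (Theorem 1.1) |
| ω-words | products of $\mathbf 2,\mathrm{FC},H_k$ (Theorem 1.2) | decidable (Theorem 1.2) |
| infinite trees | | not determined by ZFC [3] |

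To our knowledge the two middle rows were open. For trees, the closest earlier result is that of Colcombet and Löding [2], who analysed set interpretations of lattices of finite subsets by attaching their atoms to nodes. Their result does not cover atomless parts. For ω-words, Kaiser, Rubin and Bárány [7] reduced the countable case to the first row. Finkel and Todorčević [3] pointed out that no classification comparable to [9] was available for ω-automatic structures.

**Simplicity.** In their work on expregular functions, Colcombet, Lhote and Ohlmann [1] study a linear order defined on colourings of a word. They split the positions in two, and call an interval 0-simple if all its members agree on one side. They prove that every interval is obtained from such intervals in boundedly many alternations, whatever the split. The proof takes a Ramsey-homogeneous family of colourings and splices its members across the split.

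We take this idea to the intervals $[0,d]$ of a Boolean algebra. We borrow the method of [1], but none of its theorems.

**Contribution: a bound at every split.** Call $d$ simple on one side of a split if the members of $[0,d]$ have only finitely many behaviours there. We show that, modulo such elements, the opposite side of a code carries a bounded amount of information. Over trees, this bounds the depth of the Stone space and gives finite type.

**Contribution: splicing along infinitely many splits.** Over ω-words, the same bound produces a shift automorphism of the quotient by the finite elements. We then splice codes block by block, with the Hales–Jewett theorem in place of Ramsey's, and obtain definable copies of $\mathcal P(\omega)/\mathrm{fin}$ that exhaust this quotient up to a finite factor. Shuffling two ω-words along a factorisation is also the method of [7]. What we add is that the shuffle can be made to respect the Boolean operations.

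## 2 Two families of Boolean algebras

We write $a+b$ for the symmetric difference and $B|b$ for the algebra $[0,b]$. The ideal $\mathrm{Fin}$ consists of the $b$ such that $B|b$ is finite, that is, of the finite joins of atoms. The two-element algebra is $\mathbf 2$.

### 2.1 Presentations

The *positions* are the nodes $\{0,1\}^*$ in the tree case, and the natural numbers in the ω-word case. A *colouring* maps positions to a finite alphabet. In the tree case, all but finitely many positions must be blank. A relation on colourings is *regular* if a synchronous tree automaton, respectively Büchi automaton, recognises it. Equivalently, it is definable in weak MSO over the binary tree, respectively in MSO over $(\omega,<)$.

A *presentation* of $B$ is a regular set of colourings, called *codes*, with a map $\nu$ from codes onto $B$ such that the relation $\nu(\alpha)\le\nu(\beta)$ is regular. It is *injective* if $\nu$ is. A relation involving elements of $B$ is regular if the corresponding relation on codes is. Regular relations are effectively closed under first-order definitions and have decidable emptiness; we use this without comment.

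We rely on two results about presentations. An *end class* is a class of ω-words under equality at all but finitely many positions.

**Theorem 2.1** ([2]). *Every tree-automatic structure has an injective tree-automatic presentation.*

**Theorem 2.2** ([7]). *Fix an ω-automatic presentation and a regular relation $R(c,b)$ on its elements, and let $R_b=\{c:R(c,b)\}$.*

- *(a) The set of $b$ such that $R_b$ is finite is effectively regular.*
- *(b) There is a constant $C$ such that, whenever $R_b$ is countable, its elements have codes lying in at most $C$ end classes.*
- *(c) A countable regular set of elements has a regular set of codes with exactly one code per element. This set of codes is a finite union of languages $Uw^\omega$.*

### 2.2 Algebras of finite type

We identify $B$ with the algebra of clopen sets of its Stone space $X$. For $S\subseteq X$, let $D(S)$ be the set of accumulation points of $S$.

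A finite partition of $X$ into nonempty parts is *tame* if $D(S)$ is a union of parts for each part $S$. The algebra has *finite type* if a tame partition exists. This is a reformulation of Pierce's definition [11]. For parts $S,S'$, write $S\prec S'$ if $S\subseteq D(S')$. This relation is transitive. The *diagram* of the partition consists of its set of parts, the relation $\prec$, and the sizes $|S|\in\mathbb N\cup\{\infty\}$.

**Example 2.3.** The countable atomless algebra has a tame partition with one part. The ordinal space $\omega^n+1$ has one, given by Cantor–Bendixson rank. The space $\omega^\omega+1$ has none, since its iterated derived sets are pairwise distinct.

### 2.3 Hanf algebras

Let $\mathrm{FC}$ be the algebra of finite and cofinite subsets of $\omega$. Write $[A]$ for the class of $A$ in $\mathcal P(\omega)/\mathrm{fin}$. For $k\ge0$, let

$$H_k=\{(S_1,\dots,S_k,[A])\in\mathcal P(\omega)^k\times\mathcal P(\omega)/\mathrm{fin}\ :\ [S_1]=\dots=[S_k]=[A]\}.$$

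Thus $H_0=\mathcal P(\omega)/\mathrm{fin}$ and $H_1\cong\mathcal P(\omega)$. The algebras $H_k$ are ω-automatic: write $S_1,\dots,S_k,A$ on $k+1$ tracks.

**Example 2.4.** The algebra $H_2$ is isomorphic to $H_2\times\mathbf 2\times\mathbf 2$ but not to $H_2\times\mathbf 2$, as Hanf discovered [6]. Accordingly, our invariant for ω-automatic algebras includes a number modulo a greatest common divisor.

## 3 Overview of the classification

**From tree automata to finite type.** Each node $u$ determines a closed subset $X_u$ of the Stone space. It consists of the points near which codes keep varying below $u$. The bound of Section 5 shows that sets $X_u$ of the same depth have finite overlaps, and that they have finitely many shapes. Hence a canonical process, which peels homogeneous layers off the space, must stop. Automata can carry out this process, and it yields a diagram (Section 6).

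**From diagrams to tree automata.** A diagram determines the algebra, and can be realised by a closed ω-regular language (Section 7).

**From Büchi automata to Hanf algebras.** We first show that $B/\mathrm{Fin}$ is a finite product of copies of $\mathbf 2$ and $\mathcal P(\omega)/\mathrm{fin}$, through regular isomorphisms. We then place the atoms of $B$ at positions of the word, and show that they are attached to the quotient periodically (Section 8). Section 9 determines which of the resulting products are isomorphic.

## 4 Discussion

Theorem 1.2 is proved in ZFC. In particular, $\mathcal P(\omega)/\mathrm{fin}$ is the only nontrivial atomless ω-automatic Boolean algebra. The independence phenomenon of [4] therefore begins exactly at words of length $\omega^2$.

We make no claim about complexity. The algorithm for trees iterates automata constructions, and the one for ω-words searches for a certificate. It is natural to ask whether either problem is elementary.

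Linear orders and Boolean algebras are both distributive lattices. At a split, the first decompose by bounded alternation [1]. The second decompose as direct products, up to a finite quotient. We do not know a common statement for all distributive lattices.

## 5 Simplicity in Boolean algebras

This section applies to both kinds of presentation. A quantity is *bounded* if it has a bound depending only on the presentation.

### 5.1 Preliminaries for the proof

**Splits.** A *split* is a subtree $s_u=u\{0,1\}^*$ or its complement, or in the ω-word case a final segment $[n,\infty)$ or its complement. Given a split $s$ with complement $\bar s$, we write a colouring as $(x,y)$, where $x$ colours $s$ and $y$ colours $\bar s$.

We use *compositionality* in the following form. For a regular relation, the tuples of colourings of a split fall into boundedly many *types*. Tuples of the same type can be exchanged in any context without changing membership in the relation. This follows by recording the behaviour of an automaton on the split.

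**Traces.** Write $x\approx_y x'$ if $(x,y)$ and $(x',y)$ are codes of the same element. The *trace at $s$* of a code $(x,y)$ is the pair formed by the relation $\approx_y$ and the class of $x$ for it. The traces of an element are the traces of its codes. Traces replace restrictions when the presentation is not injective.

Choose types of triples $(y_1,y_2,y_3)$ that are fine enough for the graphs of $\wedge$ and $\vee$, and that determine $\approx_{y_3}$. Let $q$ bound their number, for all splits. Then there are at most $q$ relations $\approx_y$.

**Lemma 5.1.** *Fix a split, an operation $\circ\in\{\wedge,\vee\}$, and traces $\tau_1,\tau_2$. The elements $a\circ b$, where $a$ has trace $\tau_1$ and $b$ has trace $\tau_2$, have at most $q$ traces in total. In particular, each element has at most $q$ traces.*

*Proof.* Fix $x_1,x_2$ in the classes given by $\tau_1,\tau_2$. All the elements $a,b$ in question have codes $(x_1,y_1)$ and $(x_2,y_2)$. Let $(x_3,y_3)$ be any code of $a\circ b$. Consider a second instance $(x_1,y_1'),(x_2,y_2'),(x_3',y_3')$ such that $(y_1',y_2',y_3')$ has the type of $(y_1,y_2,y_3)$. By compositionality, $(x_3',y_3)$ also codes $a\circ b$, so $x_3\approx_{y_3}x_3'$. Moreover $\approx_{y_3}$ and $\approx_{y_3'}$ coincide. Hence the type determines the trace. For the last assertion, write $a=a\wedge a$. ∎

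### 5.2 Upper bound at a split

**Definition 5.2.** An element $d$ is *simple at $s$* if the elements of $[0,d]$ have finitely many traces at $s$ in total. Let $O_s$ be the set of such $d$.

By Lemma 5.1, $O_s$ is an ideal containing $\mathrm{Fin}$. It has a concrete description in the two situations that we need.

- For an injective tree presentation, $d\in O_s$ means that the codes of $[0,d]$ have finitely many restrictions to $s$. Equivalently, these restrictions are all blank outside one finite set of nodes. So "$d\in O_{s_u}$" is a regular relation of $d$ and $u$.
- For ω-words and $s=[n,\infty)$, each trace belongs to finitely many elements, because there are finitely many prefixes of length $n$. So $O_s=\mathrm{Fin}$, which is regular by Theorem 2.2(a).

**Lemma 5.3.** *For every split $s$ and colouring $x$ of $s$, the elements with a code of the form $(x,y)$ fall into at most $q^2$ classes modulo $O_s$.*

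*Proof.* The codes $(x,y)$ have at most $q$ traces. It therefore suffices to show that if $a_1,\dots,a_r$ have a common trace and are pairwise distinct modulo $O_s$, then $r\le q$.

Let $E$ be the set of atoms of the subalgebra generated by the $a_j$ that are not in $O_s$. Take $N>q^2r^2$. For each $e\in E$, fix $N$ distinct traces occurring in $[0,e]$, and for each of them an element of $[0,e]$ having it. Choose one of these traces uniformly at random, independently for each $e$, and call the corresponding element $c_e$. Put $c=\bigvee_e c_e$.

Let $j\ne l$. Since $a_j+a_l\notin O_s$, some $e\in E$ lies below one of the two, say $a_j$, and is disjoint from the other. Fix all choices except the one at $e$. This determines $c\wedge a_l$, which has at most $q$ traces. Suppose that $c\wedge a_j$ has one of them. By Lemma 5.1, the traces of $c_e=(c\wedge a_j)\wedge e$ then lie in a set of size at most $q^2$ that does not depend on the choice at $e$. This event has probability at most $q^2/N$.

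So for some $c$, no two of the elements $c\wedge a_j$ share a trace. By Lemma 5.1 they have at most $q$ traces in total, whence $r\le q$. ∎

**Lemma 5.4** (Exchange). *Let $s=s_u$ for an injective tree presentation, or $s=[n,\infty)$ for an ω-word presentation. The colourings of $\bar s$ fall into boundedly many classes with the following property. If $y,y'$ are in the same class, then for every $x$, the colouring $(x,y)$ is a code if and only if $(x,y')$ is, and in that case their values are congruent modulo $O_s$.*

*Proof.* For each $x$, consider the partial equivalence relation on colourings of $\bar s$ given by "$(x,y)$ and $(x,y')$ are codes, with values congruent modulo $O_s$". It has at most $q^2$ classes by Lemma 5.3. Congruence modulo $O_s$ is regular, uniformly in $s$. By compositionality, only boundedly many such relations arise as $x$ varies. Add to each the complement of its domain as one more class, and take their common refinement. ∎

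## 6 From tree automata to finite type

### 6.1 The canonical partition

A *marked space* is a metrisable space $Y$ with a closed subset $M$. We define closed sets $Y=Y_0\supseteq Y_1\supseteq\cdots$, and a finite partition of each $Y_n\setminus Y_{n+1}$ into *strata of level $n$*.

The *profile* of $p\in Y_n$ records whether $p\in M$, whether $p\in D(Y_n)$, and for which strata $S$ of level less than $n$ we have $p\in\overline S$. The point $p$ has *rank $n$* if the profile is constant on a neighbourhood of $p$ in $Y_n$. The strata of level $n$ are the nonempty classes of points of rank $n$ with equal profile, and $Y_{n+1}$ consists of the other points of $Y_n$. Points lying in every $Y_n$ have rank $\infty$.

Thus $Y_{n+1}$ is the union of the boundaries, in $Y_n$, of finitely many closed sets. It is closed and nowhere dense in $Y_n$. We record two consequences of the construction.

- **(R1)** Ranks are unchanged when the marked space is restricted to an open subset. This follows by induction on $n$.
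- **(R2)** Every neighbourhood of a point of rank greater than $n$ contains infinitely many points of rank $n$.

For a countable algebra with Stone space $X$, we apply the construction to $Y=D(X)$ and $M=D(X\setminus Y)$. We regard the set $X\setminus Y$ of isolated points, if nonempty, as a stratum of level $-1$.

**Lemma 6.1.** *The algebra has finite type if and only if $Y_n=\emptyset$ for some $n$. In that case the strata form a tame partition, in which $S\prec S'$ and $S\ne S'$ imply that $S$ has a higher level than $S'$.*

We call this partition *canonical*. It is preserved by homeomorphisms.

*Proof.* The unions of parts of a tame partition are closed under Boolean operations and under $D$, so they include every $Y_n$. The sequence $Y_n$ strictly decreases while it is nonempty, so it reaches $\emptyset$.

Conversely, suppose it does. The derived set of the stratum of level $-1$ is $M$, a union of strata of level at least $0$. Let $S$ have level $n\ge0$. All strata of level $n$ are open in $Y_n$, so $\overline S\setminus S\subseteq Y_{n+1}$. This set is a union of strata, by the definition of profiles. Finally, $D(S)=\overline S\setminus S$ if the points of $S$ are isolated in $Y_n$, and $D(S)=\overline S$ otherwise. ∎

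### 6.2 Computing the diagram

A closed set $F\subseteq X$ corresponds to the ideal $J(F)=\{b:b\cap F=\emptyset\}$. Given a tree presentation, call $F$ *regular* if $J(F)$ is.

**Lemma 6.2.** *If $F,G$ are regular closed sets, then so are, effectively, $F\cup G$, $F\cap G$, $\overline{F\setminus G}$ and $D(F)$. If the algebra has finite type, its canonical diagram is computable from the presentation.*

*Proof.* The ideal of $F\cup G$ is $J(F)\cap J(G)$. That of $F\cap G$ consists of the joins of a member of $J(F)$ and a member of $J(G)$. An element $b$ misses $\overline{F\setminus G}$ if and only if every $c\le b$ in $J(G)$ is in $J(F)$. It misses $D(F)$ if and only if $[0,b]$ is finite modulo $J(F)$. This says that there is a finite set $Z$ of nodes such that every $c\le b$ is congruent to an element with a code that is blank outside $Z$. All these conditions are regular.

The boundary in $Y_n$ of a closed set $F\subseteq Y_n$ is $F\cap\overline{Y_n\setminus F}$. So, starting from $X$, we can compute each $Y_n$, each stratum as a difference of regular closed sets, and its closure. Inclusion between regular closed sets is decidable. Hence we can detect empty strata and the end of the process. We can also decide $\prec$, as $D(S)=D(\overline S)$. A stratum $S$ is infinite if and only if $D(S)\ne\emptyset$. Otherwise it is closed, and we find $|S|$ by counting the elements of the finite algebra $B/J(S)$. ∎

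### 6.3 Termination

**Proposition 6.3.** *Every tree-automatic Boolean algebra has finite type.*

*Proof.* Take an injective presentation (Theorem 2.1). For a node $u$, let $X_u$ and $X_u'$ be the closed sets with ideals $O_{s_u}$ and $O_{\bar s_u}$. We establish two claims.

**Claim 6.4.** *For every $n$, we have $Y=\bigcup_{|u|=n}X_u$. Each $X_u$ has a cofinite subset that is open in $Y$.*

*Proof of the claim.* A set of codes is finite if and only if it has finitely many restrictions to each $s_u$ with $|u|=n$. So $J(Y)=\mathrm{Fin}=\bigcap_{|u|=n}O_{s_u}$, which is the first assertion.

If $v\ne u$ has the same depth as $u$, then $s_v\subseteq\bar s_u$, so $X_v\subseteq X_u'$. Therefore $X_u\setminus X_u'=Y\setminus X_u'$ is open in $Y$.

It remains to see that $X_u\cap X_u'$ is finite. By Lemma 5.4, every element is congruent modulo $O_{s_u}$ to one whose restriction to $\bar s_u$ lies in a fixed finite set. By Lemma 5.3 at the split $\bar s_u$, those elements form finitely many classes modulo $O_{\bar s_u}$. So the quotient of $B$ by both ideals is finite, and this quotient is the clopen algebra of $X_u\cap X_u'$. ◁

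A *piece* is a marked space $(b\cap X_u,\ b\cap X_u\cap M)$, where the code of $b$ is blank on $s_u$.

**Claim 6.5.** *Up to homeomorphism of marked spaces, there are finitely many pieces.*

*Proof of the claim.* Choose representatives $y_1,\dots,y_m$ of the classes of Lemma 5.4 for $s_u$, where $y_1$ is the restriction of the code of $b$ to $\bar s_u$. The number $m$ is bounded. Every element of $B/O_{s_u}$, the clopen algebra of $X_u$, has a code $(x,y_i)$. Translate colourings of $s_u$ to the root, and consider the sets

$$\{(x,x'):\nu(x,y_i)\le\nu(x',y_j)\text{ modulo }O_{s_u}\}\qquad\text{and}\qquad\{x:\nu(x,y_i)\in J(M\cap X_u)\}.$$

They determine the algebra $B/O_{s_u}$ and the ideal of $M\cap X_u$. They also determine the element $b$, which is named by the blank colouring and the index $1$. So they determine the piece.

Both conditions are regular with $u$ as a parameter, by Section 5.2 and Lemma 6.2. Fix deterministic bottom-up automata for them. Each displayed set consists of the inputs on which the automaton reaches some set of states at $u$. There are thus finitely many possibilities in all. ◁

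Suppose now that no $Y_n$ is empty, and fix $n$. Choose a point of rank $n+1$, and a clopen neighbourhood $b$ of it that misses $Y_{n+2}$. By (R2), $b$ contains infinitely many points of rank $n$. Take a depth beyond all non-blank nodes of the code of $b$. By Claim 6.4, some piece $b\cap X_u$ with $u$ at that depth contains infinitely many of these points.

By Claim 6.4 and (R1), ranks computed in this piece agree with ranks in $Y$ at all but finitely many points. So, for its own ranks, the piece has infinitely many points of rank $n$ and finitely many of rank greater than $n+1$. A given marked space has this property for at most two values of $n$. This contradicts Claim 6.5, and Lemma 6.1 concludes the proof. ∎

## 7 From diagrams to tree automata

The next lemma is essentially Pierce's classification [11]. We include a proof to fit our definitions.

**Lemma 7.1.** *Countable Boolean algebras that have tame partitions with isomorphic diagrams are isomorphic.*

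*Proof.* Identify the parts of the two spaces $X,X'$ through the isomorphism of diagrams. For a clopen set $b$, let $\sigma(b)=(|b\cap S|)_S$, with values in $\mathbb N\cup\{\infty\}$. By compactness,

$$b\cap S\text{ is infinite}\iff b\text{ meets some part }S''\prec S.\tag{1}$$

We have $\sigma(X)=\sigma(X')$, and $\sigma(b)=0$ only for $b=\emptyset$. By Vaught's back-and-forth criterion (see [10]) and symmetry, it suffices to prove the following: if $\sigma(b)=\sigma(b')$ and $b=b_1\sqcup b_2$, then $b'=b_1'\sqcup b_2'$ with $\sigma(b_j')=\sigma(b_j)$.

Choose disjoint finite sets $F_1,F_2\subseteq b'$ such that $|F_j\cap S|$ equals $|b_j\cap S|$ when this is finite, and equals $1$ otherwise. Let $Z_j\subseteq X'$ be the union of the parts on which $\sigma(b_j)$ is finite. By (1), $D(Z_j)$ is a union of parts on which $\sigma(b_j)$ is zero. Hence $Z_j\setminus F_j$ is closed. The closed sets

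$$F_1\cup\bigl(b'\cap(Z_2\setminus F_2)\bigr)\qquad\text{and}\qquad F_2\cup\bigl(b'\cap(Z_1\setminus F_1)\bigr)$$

are disjoint, because $b'\cap Z_1\cap Z_2\subseteq F_1\cup F_2$. Split $b'$ into clopen sets $b_1',b_2'$ containing them respectively.

Then $b_j'\cap Z_j=F_j\cap Z_j$, so the finite entries of $\sigma(b_j)$ are matched. If $b_j\cap S$ is infinite, then $b_j$ meets some $S''\prec S$. So does $F_j$, and $b_j'\cap S$ is infinite by (1). ∎

*Proof of Theorem 1.1.* The implication 1 ⇒ 2 is Proposition 6.3.

For 2 ⇒ 3, take the canonical partition. Let $W_S=\{0,1\}$ if $S\prec S$, and $W_S=\{0\}$ otherwise. Using a fresh letter $\langle S\rangle$ for each stratum, define by induction on the level

$$\Omega_S=W_S^\omega\ \cup\bigcup_{S\prec S',\ S'\ne S}W_S^*\,\langle S'\rangle\,\Omega_{S'}.$$

This is a closed ω-regular language. Assign to each of its words the last stratum named in it, or $S$ if none is named. Let $\Omega$ be the disjoint union, over all $S$, of $|S|$ copies of $\Omega_S$ if $S$ is finite and one copy otherwise. Fresh initial letters keep the copies apart.

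A word assigned to $S$ has a basis of neighbourhoods that are copies of $\Omega_S$. By transitivity of $\prec$, it is an accumulation point of words assigned to $S'$ exactly when $S\prec S'$. A finite stratum $S$ has no $S''\prec S$, so it is assigned to exactly $|S|$ words. An infinite stratum has such an $S''$, so it is assigned to infinitely many. We obtain a tame partition of $\Omega$ with the given diagram, and Lemma 7.1 applies.

For 3 ⇒ 1, re-encode the language $\Omega$ in binary. Let a finite set $Z$ of nodes code the clopen set $Z\{0,1\}^\omega\cap\Omega$. The set coded by $Z$ is included in the one coded by $Z'$ exactly when the following holds: every prefix of a word of $\Omega$ that has a prefix in $Z$, and no proper extension in $Z\cup Z'$, has a prefix in $Z'$. This is a regular condition.

Finally, by Lemma 7.1, two tree-automatic algebras are isomorphic if and only if their canonical diagrams are. These are computable by Lemma 6.2. ∎

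## 8 From Büchi automata to Hanf algebras

### 8.1 Preliminaries for the proof

Fix an ω-automatic presentation of $B$. Let $Q=B/\mathrm{Fin}$, presented with the same codes. An element is *periodic* if it has an ultimately periodic code. Such elements may be used as parameters in regular definitions.

Every nonempty regular relation contains a tuple of ultimately periodic words; we call this *transfer*. In particular, the members of a finite regular set of elements are periodic. We also use that each regular ω-language is recognised by a morphism $h$ into a finite semigroup, in the sense that membership of $w_0w_1\cdots$ depends only on the sequence $(h(w_i))_i$.

A map involving subsets of $\omega$ is called regular if it is so when the bits of these sets are written along some arithmetic progression of positions. For $A\subseteq\omega$ and an integer $c$, the set $A+c$ is the translate of $A$, restricted to $\omega$.

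### 8.2 The shift

For a finite word $y$, let $f_y$ be the partial function that sends an ω-word $x$ to the element of $Q$ coded by $yx$. By Lemma 5.4, the sets $\mathcal F_\ell=\{f_y:|y|=\ell\}$ have bounded size.

**Lemma 8.1.** *There is a regular automorphism $T$ of $Q$ with the following property. Given $n\ge1$ and finitely many ultimately periodic words, we can write them as $u_jv_j^\omega$, with the $u_j$ of equal length and the $v_j$ of equal length, and find a positive multiple $P$ of $n$ such that*

$$f_{u_jv_j}=T^P\circ f_{u_j}\quad\text{for all }j.\tag{2}$$

*Proof.* For $f,g\in\mathcal F_\ell$, the relation $\{(x,x'):f(x)\le g(x')\}$ is a residual of one fixed regular language, so there are finitely many possibilities for it. Hence there are $\ell_0$, $p\ge1$ and a bijection $f\mapsto f'$ from $\mathcal F_{\ell_0}$ to $\mathcal F_{\ell_0+p}$ that preserves all these relations.

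Put $T(f(x))=f'(x)$. This is well defined, preserves and reflects the order, and is onto. So it is an automorphism of $Q$. It is regular, since it replaces one of finitely many prefixes by a prefix that is $p$ letters longer. As $f_{yw}(x)=f_y(wx)$, we have $T\circ\mathcal F_\ell=\mathcal F_{\ell+p}$ for all $\ell\ge\ell_0$.

Write the given words as $u_jv_j^\omega$ with $|u_j|=\ell\ge\ell_0$ and $|v_j|=ep$, where $n$ divides $e$. For each $k$, the tuple $(T^{-ke}\circ f_{u_jv_j^k})_j$ has its entries in the finite set $\mathcal F_\ell$. So it takes the same value for some $k<k'$. Replace $u_j$ by $u_jv_j^k$ and $v_j$ by $v_j^{k'-k}$, and put $P=(k'-k)e$. ∎

Let $Q_n$ be the subalgebra of fixed points of $T^n$. Evaluating (2) at $v_j^\omega$ shows that the element coded by $u_jv_j^\omega$ lies in $Q_P$. In particular, every periodic element of $Q$ lies in some $Q_n$.

### 8.3 Splicing

**Lemma 8.2** (Splicing). *Let $C\subseteq Q$ be infinite, regular, and closed under $\wedge$ and $+$, and let $n\ge1$. There are a positive multiple $P$ of $n$ and a regular map $\iota:\mathcal P(\omega)\to C$, preserving meets and symmetric differences, such that*

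$$\iota(\omega)\ne0,\qquad \iota(A)=0\ \text{ for finite }A,\qquad \iota(A+1)=T^P\iota(A)\ \text{ for all }A.$$

*Proof.* Let $h$ be a morphism recognising the relation $R=\{(c,d,c\wedge d,c+d):c,d\in C\}$, and let $N$ be large. As $C$ is an infinite Boolean ring, it contains pairwise disjoint nonzero elements $c_1,\dots,c_N$. By transfer we may take them periodic. For $S\subseteq\{1,\dots,N\}$ put $c_S=\bigvee_{i\in S}c_i$. Lemma 8.1 gives $P$ and codes $u_Sv_S^\omega$ of these elements satisfying (2).

**First step: homogeneity.** Colour each pair $(S,S')$ by the function $f_{u_S}$ and by the value of $h$ on the four-track word $(v_S,v_{S'},v_{S\cap S'},v_{S\triangle S'})$. The number of colours has a bound independent of $N$. View pairs as words of length $N$ over $\{0,1\}^2$.

The Hales–Jewett theorem [5] states that, for a fixed alphabet and number of colours, every colouring of the words of a large enough length has a monochromatic combinatorial line. So for large $N$ there are $S,S'$, and a nonempty set $E$ disjoint from both, such that

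$$(S,S'),\quad(S\cup E,S'),\quad(S,S'\cup E),\quad(S\cup E,S'\cup E)$$

have the same colour.

**Second step: spliced codes.** For $U\in\{S,S',S\cap S',S\triangle S'\}$ and $A\subseteq\omega$, let $w_U(A)=u_Uz_0z_1\cdots$, where $z_i=v_{U\cup E}$ if $i\in A$ and $z_i=v_U$ otherwise. Consider the tuple

$$\bigl(w_S(A),\ w_{S'}(A'),\ w_{S\cap S'}(A\cap A'),\ w_{S\triangle S'}(A\triangle A')\bigr).$$

Each of its blocks after the prefix is the four-track word of one of the four pairs above. So its blocks have the same images under $h$ as when $A=A'=\emptyset$, and the tuple belongs to $R$.

Write the element coded by $w_U(A)$ as $c_U+\delta_U(A)$. Then $\delta_U(A)\in C$ and $\delta_U(\emptyset)=0$. In Boolean ring notation, membership in $R$ reads

$$\delta_S(A)+\delta_{S'}(A')=\delta_{S\triangle S'}(A\triangle A'),\tag{3}$$

$$\delta_S(A)\,c_{S'}+c_S\,\delta_{S'}(A')+\delta_S(A)\,\delta_{S'}(A')=\delta_{S\cap S'}(A\cap A').\tag{4}$$

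Setting $A'=A$ and then $A'=\emptyset$ in (3) gives $\delta_S=\delta_{S'}=\delta_{S\triangle S'}$. Call this map $\iota$. It is regular, and by (3) it preserves symmetric differences.

Setting $A'=\emptyset$ and then $A=\emptyset$ in (4) shows that the first two terms always vanish. Thus $\iota(A)\iota(A')=\delta_{S\cap S'}(A\cap A')$. The case $A=A'$ gives $\delta_{S\cap S'}=\iota$, so $\iota$ preserves meets.

**Third step: the shift.** We have $f_{u_S}=f_{u_{S\cup E}}$, so $w_S(\omega)$ codes $c_{S\cup E}$. Therefore $\iota(\omega)=c_E\ne0$.

If $w_S(A)=u_Sx$, then $w_S(A+1)=u_Sv_Sx$. By (2), and since $c_S\in Q_P$, we get $\iota(A+1)=T^P\iota(A)$. As $c_E\in Q_P$, it follows that $\iota(\omega\setminus\{0\})=\iota(\omega)$. So $\iota(\{0\})=0$, and by shifting, $\iota$ vanishes on all finite sets. ∎

### 8.4 The quotient

**Proposition 8.3.** *The unit of $Q$ is a finite disjoint join of periodic elements $t$, each of which is an atom or admits a regular isomorphism $\mathcal P(\omega)/\mathrm{fin}\to Q|t$.*

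*Proof.* First, each $Q_n$ is finite. Otherwise apply Lemma 8.2 to $C=Q_n$ and $n$. The images of the even and the odd numbers are disjoint. They are also equal, since $T^P$ fixes $C$ pointwise. So both are zero, contradicting $\iota(\omega)\ne0$. In particular, all elements of $Q_n$ are periodic.

It suffices to treat each atom $d$ of $Q_1$. If $Q|d$ is finite, there is nothing to do. Otherwise apply Lemma 8.2 to $C=Q|d$. Since $\iota(\omega)$ is a nonzero element of $Q_P$, there is an atom $t$ of $Q_P$ below it. Replace $\iota$ by $A\mapsto\iota(A)\wedge t$. All its properties persist, and now $\iota(\omega)=t$.

Fix $k\ge1$. The $k$ elements $\iota(k\omega+r)$, for $0\le r<k$, partition $t$ and are cyclically permuted by $T^P$. So they are nonzero and belong to $Q_{kP}$. On the other hand, $T^P$ permutes the atoms of $Q_{kP}$ below $t$. The join of an orbit lies in $Q_P$, so there is only one orbit, and it has at most $k$ members. Hence the elements $\iota(k\omega+r)$ are exactly these atoms.

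It follows that the image of $\iota$ contains every periodic element below $t$. By transfer, it is all of $Q|t$. The kernel contains no infinite ultimately periodic set, since such a set almost contains some $k\omega+r$. By transfer, it contains no infinite set. So $\iota$ induces a regular isomorphism $\mathcal P(\omega)/\mathrm{fin}\to Q|t$.

Finally, the distinct translates $T^jt$ are atoms of $Q_P$. Their join is a nonzero element of $Q_1$ below $d$, so it equals $d$. The maps $T^j\circ\iota$ give the required isomorphisms. ∎

### 8.5 The atoms

**Lemma 8.4.** *There is a regular injection from the atoms of $B$ into $\omega\times\{1,\dots,m\}$, for some $m$. Here $(i,j)$ is represented by a mark at position $i$ of track $j$.*

*Proof.* We first show that there are countably many atoms. Call two elements *linked* if they share a trace at some split $[n,\infty)$. By Section 5, each element is linked to countably many others. Let $C$ be the constant of Theorem 2.2(b) for the relation $c\le b$.

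If there were uncountably many atoms, we could choose $Cq+1$ pairwise unlinked ones. Their join has finitely many elements below it. So $q+1$ of these atoms have codes that agree from some position $n$ on. Two of the prefixes $y$ of length $n$ have the same relation $\approx_y$. The two corresponding atoms are linked, a contradiction.

Thus $\mathrm{Fin}$ is countable. By Theorem 2.2(c), it has a regular set of unique codes lying in the end classes of finitely many ultimately periodic words $z_1,\dots,z_r$. We take these end classes distinct. The *name* of an element of $\mathrm{Fin}$ is the shortest prefix after which its code agrees with some $z_j$, followed by the letter $j$. The relation between elements and names is regular.

Let $\mathrm{At}_n$ be the set of atoms with names of length at most $n$. Relate the word $0^n$ to the names of all joins of subsets of $\mathrm{At}_n$. This is a regular relation on finite words, and each $0^n$ has finitely many images. By pumping, these images have length at most $n+O(1)$. Hence $2^{|\mathrm{At}_n|}\le2^{O(n)}$, that is, $|\mathrm{At}_n|=O(n)$. This is the growth argument of [9].

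A regular language with $O(n)$ words of length at most $n$ has boundedly many words of each length. Indeed, no path of its trim deterministic automaton can traverse two distinct simple cycles, as this would give $\Omega(n^2)$ words. So it is a finite union of sets $xy^*z$.

Send each atom to the length of its name, together with its lexicographic rank among the names of atoms of that length. ∎

### 8.6 Attaching the atoms to the quotient

**Lemma 8.5.** *Let $\Phi$ be a unit-preserving endomorphism of $\mathcal P(\omega)/\mathrm{fin}$ that commutes with translation by $1$. Suppose that $\Phi$ is regular when argument and value are written along progressions with the same difference. Then there is an integer $c$ such that $\Phi[A]=[A+c]$ for all $A$.*

*Proof.* After regrouping letters, we may assume that both progressions are $\omega$ itself. The element $\Phi[k\omega]$ is invariant under translation by $k$, and its $k$ translates partition the unit. So $\Phi[k\omega]=[k\omega+c_k]$ for a unique $0\le c_k<k$. If $k$ divides $k'$, then $c_{k'}\equiv c_k\pmod k$.

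Let $v_k$ be the two-track word of length $k$ that marks $0$ on the first track and $c_k$ on the second. Then $v_k^\omega$ lies in the graph of $\Phi$. Take a morphism recognising this graph, and $k_0\ge1$ such that the blank word of length $k_0$ has an idempotent image.

The word $v_{4k_0}$ contains $k_0$ consecutive blank letters, either before or after position $c_{4k_0}$. Pump this factor. With $c=c_{4k_0}-4k_0$ in the first case and $c=c_{4k_0}$ in the second, we get $c_k\equiv c\pmod k$ for all multiples $k\ge4k_0$ of $k_0$. By divisibility this holds for all $k$. So $\Phi[A]=[A+c]$ for ultimately periodic $A$, and by transfer for all $A$. ∎

**Proposition 8.6.** *The unit of $B$ is a finite disjoint join of periodic elements $b$, each satisfying one of the following:*

- *(a) $b$ is an atom of $B$;*
- *(b) the image of $b$ is an atom of $Q$;*
- *(c) there is a regular isomorphism from $B|b$ to some $H_k$, whose $k+1$ tracks are written along one progression.*

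*Proof.* Lift the partition of Proposition 8.3 to disjoint periodic elements of $B$. The remainder is a finite join of atoms. It remains to treat an element $b$ for which there is a regular surjective homomorphism $\pi:B|b\to\mathcal P(I)/\mathrm{fin}$ with kernel $\mathrm{Fin}\cap B|b$, where $I$ is a progression of positions.

By Lemma 8.4, the atoms below $b$ form an ultimately periodic set $N\subseteq\omega\times\{1,\dots,m\}$. Let $\rho(c)\subseteq N$ be the set of atoms below $c$. The homomorphism $(\rho,\pi)$ is regular and injective. Its image is closed under finite changes of the first component. So this image is

$$\{(S,[A]):[S]=\Phi[A]\}$$

for a regular unit-preserving homomorphism $\Phi:\mathcal P(I)/\mathrm{fin}\to\mathcal P(N)/\mathrm{fin}$.

Consider the regular language of pairs $(S,A)$ with $[S]=\Phi[A]$. Choose a large multiple $\ell$ of the periods of $I$ and $N$ such that its residuals by the blank words of lengths $\ell$ and $2\ell$ coincide. Erasing the first $\ell$ positions of a pair keeps it in the language. Hence $\Phi$ commutes with translation by $\ell$.

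Split $I$ into progressions $I_1,\dots,I_r$ of difference $\ell$. Each $\Phi[I_i]$ is invariant under translation by $\ell$. So it is represented by a disjoint union $N_i\subseteq N$ of $k_i\ge0$ progressions of difference $\ell$, each lying in one track. We can take the $N_i$ pairwise disjoint. The elements $b_i$ with $(\rho,\pi)(b_i)=(N_i,[I_i])$ are periodic and disjoint, and they cover $b$ up to finitely many atoms.

Identify $I_i$ and each progression of $N_i$ with $\omega$. Lemma 8.5 applies to each component of $\Phi$. It shows that $B|b_i$ is regularly isomorphic to

$$\{(S_1,\dots,S_{k_i},[A]):[S_j]=[A+c_j]\text{ for all }j\}$$

for some integers $c_j$. After translating $A$, we may assume that all $c_j\ge0$. Splitting off the first $c_j$ atoms of the $j$-th progression, for each $j$, leaves $H_{k_i}$. ∎

In case (b), $B|b$ is infinite, and each of its elements is finite or has a finite complement. Since there are countably many atoms, $B|b\cong\mathrm{FC}$.

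## 9 Isomorphism of products

Interleaving and shifting give $H_k\times H_k\cong H_k$, $H_k\times\mathbf 2^k\cong H_k$ and $\mathrm{FC}\times\mathbf 2\cong\mathrm{FC}$. So every finite product of our algebras has the form

$$B(n,m,K)=\mathbf 2^n\times\mathrm{FC}^m\times\prod_{k\in K}H_k,\qquad K\subseteq\mathbb N\text{ finite}.$$

Put $g=1$ if $m>0$, and $g=\gcd K$ otherwise, with $\gcd\emptyset=0$. Congruence modulo $0$ means equality. The following extends Hanf's example.

**Lemma 9.1.** *$B(n,m,K)\cong B(n',m',K')$ if and only if $m=m'$, $K=K'$ and $n\equiv n'\pmod g$.*

*Proof.* The conditions are sufficient by the isomorphisms above and Bézout's identity.

Conversely, $m$ is the number of atoms of the quotient by $\mathrm{Fin}$, so $m=m'$. Also, $0\in K$ if and only if the algebra is not atomic. In that case the factor $H_0$ is given by the largest element with no atom below it. We may therefore remove this factor and assume $0\notin K\cup K'$.

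The algebra now consists of the sets of atoms that differ finitely from a union of classes of an equivalence relation $E$. This relation has $n$ exceptional singleton classes, $m$ infinite classes, and infinitely many classes of size $k$ for each $k\in K$. An isomorphism is induced by a bijection of atoms. So we obtain two relations $E,E'$ on one set that define the same algebra.

Suppose that infinitely many pairwise disjoint pairs are $E$-equivalent but not $E'$-equivalent. Form a union of $E'$-classes by taking each class independently with probability $1/2$. It separates each pair with probability $1/2$, so with positive probability it separates infinitely many. Such a set does not differ finitely from a union of $E$-classes, a contradiction.

By symmetry, and by taking maximal families of such pairs, $E$ and $E'$ agree outside a finite set $F$. They thus share all but finitely many classes, so $K=K'$.

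If $m=0$, enlarge $F$ to contain the exceptional singletons of both relations. Let $G$ be the union of all $E$-classes and $E'$-classes meeting $F$. It is finite. Since the relations agree outside $F$, it is a union of classes for each of them. Hence $n\equiv|G|\equiv n'\pmod g$. ∎

*Proof of Theorem 1.2.* The algebras $\mathbf 2$, $\mathrm{FC}$ and $H_k$ are ω-automatic, and so are their finite products. The converse is Proposition 8.6.

Given a presentation, enumerate all candidates for the data of Proposition 8.6. These consist of ultimately periodic codes and, in case (c), a number $k$, a progression and an automaton for the isomorphism. Correctness of a candidate is a first-order property of regular relations, using Theorem 2.2(a) for $\mathrm{Fin}$, so it is decidable. The search terminates by the proposition, and yields $(n,m,K)$. Lemma 9.1 then decides isomorphism. ∎

*Proof of Corollary 1.3.* An atomic product has no factor $H_0$. The other factors have injective presentations; for $H_k$ with $k\ge1$, omit the track $A$.

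Conversely, suppose that a non-atomic algebra has an injective presentation. Case (c) of Proposition 8.6 then occurs with $k=0$. It gives a regular, hence Borel, map from $\mathcal P(\omega)$ to codes whose fibres are the classes modulo finite sets. By Kolmogorov's zero–one law, this map is constant almost everywhere. This is impossible, as its fibres are countable. ∎

## References

[1] T. Colcombet, N. Lhote, P. Ohlmann. Expregular functions. arXiv:2602.21019, 2026.

[2] T. Colcombet, C. Löding. Transforming structures by set interpretations. *Logical Methods in Computer Science* 3(2:4), 2007.

[3] O. Finkel, S. Todorčević. The isomorphism relation between tree-automatic structures. *Central European Journal of Mathematics* 8(2):299–313, 2010.

[4] O. Finkel, S. Todorčević. A hierarchy of tree-automatic structures. *Journal of Symbolic Logic* 77(1):350–368, 2012.

[5] A. W. Hales, R. I. Jewett. Regularity and positional games. *Transactions of the AMS* 106:222–229, 1963.

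[6] W. Hanf. On some fundamental problems concerning isomorphism of Boolean algebras. *Mathematica Scandinavica* 5:205–217, 1957.

[7] Ł. Kaiser, S. Rubin, V. Bárány. Cardinality and counting quantifiers on omega-automatic structures. *STACS 2008*, 385–396.

[8] B. Khoussainov, A. Nerode. Open questions in the theory of automatic structures. *Bulletin of the EATCS* 94:181–204, 2008.

[9] B. Khoussainov, A. Nies, S. Rubin, F. Stephan. Automatic structures: richness and limitations. *Logical Methods in Computer Science* 3(2:2), 2007.

[10] S. Koppelberg. *Handbook of Boolean Algebras*, volume 1. North-Holland, 1989.

[11] R. S. Pierce. Compact zero-dimensional metric spaces of finite type. *Memoirs of the AMS* 130, 1972.
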